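# The Hidden Permutation Symmetry of Squared ABJM Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2025 He, Shi, Tang and Zhang conjectured that the squares of all planar ABJM integrands with $n$ legs and $L$ loops, for fixed $N=n+L$, are light-like limits of one function, which is symmetric in $N$ points and is a combination of bipartite $f$-graphs. We prove this for every $N$, with the loop integrands defined by the amplituhedron. The function is the canonical form of the space of $N$ pairwise spacelike points in three dimensions.

## 1 Introduction

The *ABJM amplituhedron* was proposed in [HKWZ, HKZ] as a geometric model for the amplitudes of $\mathcal N=6$ Chern–Simons matter theory, and was extended to loops in [HKLZ, HHK]. Oren Perlstein and Tessler [OPT] proved that at tree level, for strongly positive data, it is tiled by BCFW cells. We use tilings of this kind to prove a statement about the amplitudes themselves.

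In planar $\mathcal N=4$ super Yang–Mills theory (SYM), squared amplitudes are limits of a correlator, whose integrand has a permutation symmetry exchanging legs with loops [EHKS]. No such correlator is known in ABJM theory. He, Shi, Tang and Zhang [HSTZ] nevertheless found the same symmetry there for $n+L\le 8$, with partial checks at $n+L=10$ (see also [HZ]). They conjectured that it always holds, and asked for a three-dimensional correlahedron. We construct this space and derive the symmetry from it.

### 1.1 A Short Review of Null Polygons and the ABJM Amplituhedron

A point of Minkowski space is a matrix $x=\begin{pmatrix}a&b\\ b&c\end{pmatrix}$, with $x^2=b^2-ac$ and $d^3x=da\,db\,dc$. A real point has time $t=(a+c)/2$ and position $z=(a-c)/2-ib$, so that $x^2=|z|^2-t^2$. Null vectors have the form $\lambda\lambda^{\mathsf T}$. We write $x_{ij}^2=(x_i-x_j)^2$ and $\langle ij\rangle=\det(\lambda_i,\lambda_j)$.

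Complex Minkowski space is an affine patch of the quadric $\mathbb M\subset\mathbb P^4$ of null vectors in $\mathbb C^5$. The point $x$ corresponds to a null vector $X$ with $(X,\infty)=1$, where $\infty$ is a fixed real null vector, and $(X_i,X_j)=x_{ij}^2$. The conformal group is $G=\mathrm{SO}(5,\mathbb C)$. Let $G_0$ be the identity component of its real form $\mathrm{SO}(2,3)$.

Real null vectors modulo positive scaling form a double cover $\mathbb E=S^2\times\mathbb R/2\pi\mathbb Z$ of $\mathbb M(\mathbb R)$. For $X=(u,t)$ and $X'=(u',t')$, the pairing $(X,X')$ is a positive multiple of $\cos(t-t')-\cos d(u,u')$. The two points are *spacelike* if it is positive and *null* if it vanishes. The form $d^3x$ extends to an invariant form $d^3X$, homogeneous of degree $3$, which orients $\mathbb E$.

Let $n=2k\ge4$. The *amplituhedron* $\mathcal A_{n,L}$ consists of the points $(X_1,\dots,X_n,Y_1,\dots,Y_L)\in\mathbb E^{n+L}$ such that:

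- $X_i$ and $X_{i+1}$ are null, with the even vertex in the future of the odd one;
- all other pairs are spacelike;
- the $Y_j$ project to the left of the polygon in $S^2$.

This is a conformally invariant form of the description in [ŁS, FGŁS]. The *integrand* $A_n^{(L)}$ is the sum of the $\mathcal N=6$ on-shell functions of the cells in a tiling of $\mathcal A_{n,L}$. See Section 2.2 for the precise definition.

### 1.2 Squared Amplitudes

With momentum conservation stripped off, an integrand has the form $A=\delta^6(Q)\,a(\eta)$. Here $\eta_i=(\eta_i^1,\eta_i^2,\eta_i^3)$ are Grassmann variables and $Q=\sum(-1)^{i+1}\lambda_i\eta_i$. The sum over external states is
$$A*A'=\pm\, a'(g\,\partial_\eta)\,a(\eta)\big|_{\eta=0},\qquad g=\mathrm{diag}(1,-1,\dots,1,-1),$$
with a sign depending only on $n$, fixed in Lemma 2.3.1. The *squared amplitude* is
$$M_n^{(L)}=\frac12\sum_{S\subset[L]}(-1)^{|S|}\,A_n^{(L-|S|)}(y_{[L]\setminus S})*A_n^{(|S|)}(y_S).$$
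This is [HSTZ, (10)] up to an overall constant, which is left unspecified there. It vanishes for odd $L$.

An *$f$-graph* is the symmetrization of a monomial $\prod_{i<j}(x_{ij}^2)^{m_{ij}}$ with $m_{ij}\ge-1$ and $\sum_jm_{ij}=-3$ for all $i$. It is *bipartite* if the pairs with $m_{ij}=-1$ form a bipartite graph.

**Conjecture** ([HSTZ]). *For every even $N\geq4$ there is an $S_N$-invariant function $F_N(x_1,\dots,x_N)$ such that, for all even $n$ with $4\le n\le N$,*
$$\lim_{x_{12}^2,\dots,x_{n1}^2\to0}x_{12}^2x_{23}^2\cdots x_{n1}^2\,F_N=M_n^{(N-n)}.\tag{1}$$
*For $N\ge6$ it is a linear combination of bipartite $f$-graphs.*

For $N=4$ one takes $F_4=\frac12\prod_{i<j}x_{ij}^{-2}$.

### 1.3 Main Results

The *ABJM correlahedron* is
$$\mathcal C_N=\{X\in\mathbb E^N:(X_i,X_j)>0\text{ for all }i\ne j\}.$$
Let $\Omega_G$ denote the canonical form modulo the conformal group (Appendix A), and put
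$$F_N=\frac14\,\frac{\Omega_G(\mathcal C_N)}{d^3X_1\cdots d^3X_N}.$$

**Theorem 1.3.1.** *Let $N\ge6$ be even. Then $F_N$ is an $S_N$-invariant rational function of the $x_{ij}^2$, of weight $3$ at each point. Its only poles are simple poles at $x_{ij}^2=0$. It satisfies (1) for every even $n$ with $4\le n\le N$.*

**Theorem 1.3.2.** *For even $N\ge6$, the function $F_N$ is a $\mathbb Q$-linear combination of bipartite $f$-graphs.*

Corollary 6.2.1 gives an explicit formula for $F_N$ as a sum over triangulations of the sphere. The next theorem shows that the integrands in (1) are well defined and identifies them.

**Theorem 1.3.3.** *Tilings of $\mathcal A_{n,L}$ exist, and $A_n^{(L)}$ does not depend on the tiling. Up to a constant, $A_n^{(0)}$ is the BCFW tree superamplitude. The form $\big(A_4^{(L)}/A_4^{(0)}\big)d^{3L}y$ is the canonical form of the four-point loop amplituhedron.*

Thus the tree amplitudes in (1) are the physical ones, and the four-point integrands are the ones defined in [HKLZ]. We do not derive loop integrands from Feynman diagrams. The paper [HSTZ] also proposes an expansion in *planar* $f$-graphs and two graphical recursion rules, and we do not prove these.

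### 1.4 Relation with Existing Literature

In SYM, the correlahedron and the idea that its light-like boundaries are squared amplituhedra are due to Eden, Heslop and Mason [EHM]; see also [DH]. Our proof has four steps, which draw on earlier work as follows.

- *Tiling.* We use the lower envelope of the future light cones. The resulting cells are the half-chambers of Ferro, Glew, Łukowski and Stalknecht [FGŁS], who argued that they reproduce the loop recursion of [HWX]. We prove the version we need. Galashin proved tree and loop tilings for SYM using null polygons and origami [Ga1, Ga2].
- *Parameterization.* Our positive realizations are Chelkak's s-embeddings [Ch]. We parameterize them when the outer face is a quadrilateral, in the spirit of [KLRR], by a sign count like that of [GGT].
- *Canonical forms.* The $\mathcal N=6$ measure of [HW, HWX] is a product of dlog forms times an extra Jacobian $J$. The main new point is that $J$ is forced by the geometry: it appears when the canonical form of a cell is summed over the signs of the spinors.
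- *Bipartiteness.* We start from the causal inclusion–exclusion of [HKLZ]. An additional argument handles the point at infinity.

Canonical forms are defined through mixed Hodge theory, following Brown and Dupont [BD].

### 1.5 Plan of the Paper

Section 2 introduces diagrams and on-shell functions, and Section 3 constructs the tilings. Section 4 computes the canonical form of a quadrangulated sphere. Sections 5, 6 and 7 prove Theorems 1.3.3, 1.3.1 and 1.3.2, respectively. Appendix A treats canonical forms, and Appendix B contains calculations.

## 2 Diagrams and On-Shell Functions

### 2.1 Positive Realizations

Let $\Gamma$ be a simple graph on the oriented sphere, properly colored black and white. We assume that it is connected with all degrees at least $2$, except that it may also have isolated vertices.

**Definition 2.1.1.** A *positive realization* of $\Gamma$ places its vertices in $\mathbb E$ so that:

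1. adjacent vertices are null, and $t_w=t_b+d(u_b,u_w)$ for each edge with black end $b$ and white end $w$;
2. non-adjacent vertices are spacelike;
3. the projection to $S^2$, with edges drawn as shortest arcs, is $\Gamma$ up to an orientation-preserving homeomorphism.

The *skeleton* is the union of the vertices and the null segments along the edges. These segments consist of the non-negative combinations of their ends.

**Lemma 2.1.2.** *Assume condition 1.*

*(a) If condition 2 holds, the skeleton projects injectively to $S^2$, and the resulting plane graph is unchanged by $G_0$. If the skeleton lies in the Minkowski patch, its projection to the $z$-plane is the same plane graph, with $\infty$ in the unbounded face.*

*(b) If condition 2 holds, the times lift to $\mathbb R$ with $|t_v-t_{v'}|\le d(u_v,u_{v'})$. Over each face there is a point spacelike to all vertices.*

*(c) Suppose that the skeleton projects injectively to $S^2$ or to the $z$-plane. If condition 2 holds for vertices on a common face, then it holds for all vertices.*

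*Proof.* Let $Z,Z'$ be points of the skeleton whose supporting vertices satisfy condition 2. Then $(Z,Z')\ge0$. Since $\Gamma$ has no triangles, equality forces $Z,Z'$ to lie on a common edge or to be the same vertex.

(a) Two points with the same projection and non-negative pairing coincide. Together with the previous observation this gives injectivity. Invariance follows because $G_0$ is connected. Contracting the patch by dilations makes the spherical and planar drawings asymptotically similar.

(b) Lift all times to within $\pi$ of that of a fixed vertex. A violated inequality would give a spherical triangle of perimeter greater than $2\pi$, since every triple contains a spacelike pair. For $u$ off the skeleton we then have $\max_v(t_v-d(u,u_v))<\min_v(t_v+d(u,u_v))$. Any time between these two gives the required point.

(c) Join two vertices by a shortest arc, and cut it where it enters or leaves the skeleton. The ends of each piece lie on a common face, so the time changes by at most the length of the piece. Equality for the whole arc forces it to run along edges with monotone time. The time has a local extremum at every vertex, so the arc is then a single edge. ∎

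### 2.2 On-Shell Functions

**Definition 2.2.1.** A *diagram* is a simple quadrangulation of the counterclockwise $n$-gon in which no interior edge joins two boundary vertices. The odd boundary vertices are black, and boundary edge $i$ joins the vertices $i$ and $i+1$. A *closed diagram* is a simple quadrangulation of the oriented sphere, colored black and white. A *realization* of either places the vertices in $\mathbb M$, with adjacent vertices null and opposite vertices of each face not null.

Diagrams are planar duals of the OG graphs of [OPT].

Take a realization in the Minkowski patch, and choose spinors with $x_w-x_b=\lambda_e\lambda_e^{\mathsf T}$ for every edge $e=bw$. Let a face $q$ have vertices $b,w,b',w'$ in counterclockwise order, and number its edges $1,\dots,4$ starting with $bw$. Then
$$\langle12\rangle^2=x_{bb'}^2,\qquad\langle23\rangle^2=x_{ww'}^2,\qquad\langle13\rangle^2=\langle24\rangle^2=x_{bb'}^2+x_{ww'}^2.$$
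We assume that the last quantity is non-zero, as it is for a generic choice of $\infty$. Define $O_q\in\mathrm O(2)$, $W_q$ and $r_q$ by
$$\begin{pmatrix}\lambda_1\\ \lambda_3\end{pmatrix}=O_q\begin{pmatrix}\lambda_2\\ \lambda_4\end{pmatrix},\qquad W_q=\frac{\langle13\rangle^3}{\langle12\rangle\langle23\rangle},\qquad r_q=\frac{x_{bb'}^2}{x_{ww'}^2}.$$
The edges $1,3$ are the *outputs* of $q$, and $2,4$ are its *inputs*. The weight $W_q$ does not depend on the signs of the spinors or on the choice of $b$. Reversing the orientation of $q$ transposes $O_q$ and negates $W_q$.

Assemble the $O_q$ into a matrix $K$ indexed by the edges. For a diagram, let $J$ be the principal minor of $1-K$ on the interior edges. The realization is *regular* if $J\ne0$. Eliminating the interior edges then gives $\lambda_{\rm odd}=O\lambda_{\rm even}$ on the boundary, with $O\in\mathrm O(k)$. Neither $J$ nor $O$ depends on the signs of the interior spinors.

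A regular realization is determined by $x_1$, $\lambda_{\rm even}$ and the $O_q$. Sign changes of the spinors permute the components of $\prod_q\mathrm O(2)$ transitively, as one sees by flipping the edges crossed by a path from a face to the boundary. Hence the closure $X_\Gamma$ of the regular realizations is empty or is one irreducible component of the variety of realizations. In particular it is $G$-invariant. It carries the Leray form
$$\rho_\Gamma=\prod_vd^3X_v\Big/\prod_{e=bw}d(X_b,X_w),$$
whose sign we fix arbitrarily. Let $X_\Gamma^+$ be the set of positive realizations, oriented by $\rho_\Gamma$. By Lemma 4.1.2 they all lie over $X_\Gamma$.

Let $\mathcal P_n$ be the closure of the null $n$-gons with no other null pairs. It is irreducible, because its spinors lie in one $\mathrm O(n,\mathbb C)$-orbit, whose components are exchanged by a sign change. Write $\rho_n$ for its Leray form, and orient $\mathcal A_{n,L}$ by $\rho_{n,L}=\rho_n\prod d^3Y_j$.

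**Definition 2.2.2.** Let $\Gamma$ be a diagram with $L$ marked interior vertices and $n-3+3L$ faces. Forgetting the unmarked interior vertices gives a map $\pi:X_\Gamma\to\mathcal P_n\times\mathbb M^L$ between varieties of equal dimension. The *on-shell function* of $\Gamma$ is the following sum over a generic fiber:
$$f_\Gamma=\sum\frac{\rho_\Gamma}{\pi^*\rho_{n,L}}\;J^3\prod_qW_q\;\delta_O,\qquad\delta_O=\delta^{3k}(\eta_{\rm odd}-O\eta_{\rm even}).$$
It is zero if $\pi$ is not dominant. A *tiling* is an identity $\mathcal A_{n,L}=\sum m_\Gamma\,\pi_*X_\Gamma^+$ of oriented chains, with $m_\Gamma\in\mathbb Z$. For a tiling, put $A_n^{(L)}=\sum m_\Gamma f_\Gamma$.

For a single face, $f_\Gamma=W_q\delta_{O_q}=\pm\delta^6(Q)/(\langle12\rangle\langle23\rangle)$ is the four-point superamplitude. In general $f_\Gamma$ is the usual gluing of these amplitudes [HW, HWX], up to a constant depending on $n$ and $L$. The factor $J^3\delta_O$ is the Grassmann integral over the interior edges.

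### 2.3 Gluing

Suppose that an orthogonal matrix $M$ fixes the two coordinate vectors of a rank-two family $(\lambda_e)$. These vectors lie in both the left and the right kernel of $1-M$. So there is a number $D(M)$ such that the principal minor of $1-M$ omitting $e,e'$ equals $D(M)\langle ee'\rangle^2$.

For a closed diagram put $D=D(K)$, and let $X_\Gamma$ be the closure of the realizations with $D\ne0$. Two diagrams with the same $n$ give a closed diagram $\Gamma\cup\Gamma'$, in which the orientation of $\Gamma'$ is reversed.

**Lemma 2.3.1.**

1. *For a face $q$ of a closed diagram, $J(\Gamma\setminus q)=D\,\langle13\rangle_q^2$.*
2. *If $J,J'\neq0$, then $D(\Gamma\cup\Gamma')=JJ'\,D(OO'^{\mathsf T})$.*
3. *For a suitable sign in the definition of $*$, we have $\delta_O*\delta_{O'}=(-1)^kD(OO'^{\mathsf T})^3$.*

*Proof.* For 1, omit the two outputs of $q$. The columns of $K$ indexed by its inputs then vanish, and the remaining minor is $J$. For 2, take Schur complements, first along the interior edges and then along the even boundary edges.

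For 3, consider one of the three Grassmann components, and put $\xi=\eta_{\rm odd}-O\eta_{\rm even}$. Then $Q=\sum_{i\text{ odd}}\lambda_i\xi_i$, so
$$\xi_1\xi_3\cdots\xi_{n-1}=\delta^2(Q)\,\xi_5\cdots\xi_{n-1}/\langle13\rangle.$$
The $g$-pairing of $\xi_i$ with $\xi_j'$ is $(1-OO'^{\mathsf T})_{ij}$. Each component therefore contributes $\pm D(OO'^{\mathsf T})$, with a sign depending only on $k$. ∎

By part 1, $X_\Gamma$ is irreducible or empty for closed diagrams as well.

## 3 The Apollonius Tiling

Call a diagram, closed or not, *Apollonius* if its interior white vertices have degree $3$ and its boundary white vertices have degree $2$. Its interior black vertices are marked. The black diagonals of its faces form a loopless triangulation of the sphere or of a $k$-gon. In the second case, with $L$ marked vertices, there are $k-2+2L$ interior white vertices and $n-3+3L$ faces.

For a trivalent white vertex $w$ with edges $a,b,c$ in counterclockwise order, put
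$$\varepsilon_w=2\langle ab\rangle\langle bc\rangle\langle ca\rangle.$$
Up to sign, this is the Jacobian of the three equations which determine $x_w$. It is positive on positive realizations in the patch, and negative on their mirror images. We take $\rho_\Gamma=\pi^*\rho_{n,L}/\prod_w\varepsilon_w$ for Apollonius diagrams.

### 3.1 Decomposing the Three Spaces

**Proposition 3.1.1.**

*(a) A generic point of $\mathcal C_N$ extends to exactly one positive realization of a closed Apollonius diagram.*

*(b) Take a generic configuration satisfying the first two conditions in the definition of $\mathcal A_{n,L}$. It extends to exactly one positive realization of some $\Gamma\cup\Gamma'$, with $\Gamma,\Gamma'$ Apollonius.*

*(c) The Apollonius diagrams, each with coefficient $1$, tile $\mathcal A_{n,L}$.*

*Proof.* We prove (a) and (b) together. Let $B$ be the set of all given points other than the even vertices of the polygon. These points are pairwise spacelike. By genericity, no four of them are null to a common point. Lift the times to $\mathbb R$ and put
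$$h(u)=\min_{b\in B}\big(t_b+d(u,u_b)\big).$$
The *cell* of $b$ is the set where $b$ attains the minimum. It contains a neighborhood of $u_b$ and misses the antipode.

Suppose that $b$ attains the minimum at $u$. Then it is the only minimizer on the arc from $u_b$ to $u$, except at $u$ itself. Otherwise, the triangle inequality would make two points of $B$ null. So the cells are star-shaped discs, and different minimizers at $u$ have different unit gradients there. It follows that the cell boundaries form a trivalent graph. It has $2|B|-4$ vertices by Euler's formula, and is a circle if $|B|=2$.

Lift these vertices to the graph of $h$ and color them white. Each even vertex of the polygon also lies on the graph of $h$, with its two neighbors as the only minimizers. Join every white vertex to its minimizers.

Every cell boundary carries at least two white vertices. Indeed, the neighboring cell changes at each trivalent vertex, so it cannot change exactly once, and if $|B|=2$ the two even vertices lie on the circle. We therefore obtain a simple quadrangulation. In case (b) it contains the polygon, which cuts it into two Apollonius diagrams.

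Distinct white vertices are spacelike. The function $h$ is $1$-Lipschitz, and an equality $h(u')=h(u)+d(u,u')$ with $u'\ne u$ would force a unique minimizer at $u$. By Lemma 2.1.2(c), the realization is positive.

Conversely, take any positive realization as in the statement. Its trivalent white vertices are distinct vertices of the cell decomposition. There are $2|B|-4$ of them by Euler's formula, so it is the realization just constructed.

For (c), existence follows from (b). Now take any positive realization of an Apollonius diagram over a generic point of $\mathcal A_{n,L}$. Glue to it the right half of the realization in (b). The result is positive by Lemma 2.1.2(c), which gives uniqueness. The orientations agree because $\varepsilon_w>0$. ∎

## 4 The Canonical Form of a Closed Diagram

This section proves the following theorem. Let $\Gamma$ be a closed diagram with $V$ faces, and let $q_0$ be one of them. Fix a positive realization of the boundary of $q_0$. Let $Z\subset X_\Gamma$ and $Z^+\subset X_\Gamma^+$ be the fibers over it, and write $\rho_\Gamma=\rho_Z\wedge\rho_4$.

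**Theorem 4.0.1.** *With $J=J(\Gamma\setminus q_0)$,*
$$\Omega(Z^+)=-\frac{J^3}{W_{q_0}}\prod_{q\ne q_0}W_q\;\rho_Z.\tag{2}$$
*If $G$ acts generically freely on $X_\Gamma$, then*
$$\Omega_G(X_\Gamma^+)=-D^3\prod_qW_q\;\rho_\Gamma.\tag{3}$$

### 4.1 Signs

A *corner* is a face together with one of its vertices. It corresponds to an entry of $O_q$, and we draw it as an arc from the input to the output. For a diagram, these arcs form a connected plane directed graph. Its bounded regions correspond to the faces and the interior vertices.

Consider real matrices $O_q$ with non-zero entries, and let $\kappa$ denote the sign of an entry. The product of the signs around a face is $-1$. Call the family *admissible* if the product around every interior vertex is $-1$ as well. The bounded regions form a basis of the cycle space. Hence admissible sign patterns exist, and they form one orbit under sign changes of the edges.

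**Lemma 4.1.1.** *For an admissible pattern $\kappa$, and arbitrary $O_q$,*
$$J=\sum_{\mathcal S}\ \prod_{(e,e')\in\mathcal S}\kappa_{ee'}K_{ee'},$$
*where $\mathcal S$ runs over the unions of disjoint directed cycles. In particular, $J\ge1$ on admissible families.*

*Proof.* Expand $\det(1-K)$ in cycles. It suffices to show that the signs along a simple directed cycle multiply to $-1$, that is, that it encloses an odd number of regions.

The cycle crosses each edge with the black end on its right. Suppose that the enclosed side is the right one; otherwise exchange the colors. If a face is enclosed, so are its two black vertices. If a white vertex is enclosed, so are all faces around it. Thus the enclosed black vertices and the black diagonals of the enclosed faces form a connected plane graph, whose bounded faces are the enclosed white vertices. Euler's formula shows that the total number is odd. ∎

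Next consider a real realization of one face. After sign changes we have $\lambda_1=c\lambda_2-s\lambda_4$ and $\lambda_3=s\lambda_2+c\lambda_4$, with $c,s>0$ and $c^2+s^2=1$. Then $W_q=\langle24\rangle/(sc)$. The sequence
$$\lambda_1,\ \lambda_2,\ \lambda_3,\ \lambda_4,\ -\lambda_1\tag{4}$$
turns monotonically through a half turn, in the direction given by the sign of $W_q$. Each corner thus receives an angle $\alpha\in(0,\pi)$, and the four angles sum to $\pi$.

The projection of $\lambda\lambda^{\mathsf T}$ to the $z$-plane is $\frac12(\lambda^1-i\lambda^2)^2$. So the face projects to a simple quadrilateral with interior angles $2\alpha$, which is counterclockwise exactly when $W_q>0$.

**Lemma 4.1.2.** *Take a positive realization of a diagram in the Minkowski patch, with $\infty$ outside the polygon. Then all $W_q$ are positive, the family $(O_q)$ is admissible, and $J>0$.*

*Proof.* All faces are counterclockwise. Around an interior vertex the angles $\alpha$ sum to $\pi$. A spinor carried around the vertex with the signs $\kappa$ therefore returns as its negative. ∎

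By Lemma 2.1.2(b), $G_0$ moves every positive realization to such a position.

### 4.2 Parameterization

Return to the closed diagram $\Gamma$, and assume that $X_\Gamma\neq\emptyset$. Otherwise both sides of (2) and (3) vanish. Fix an admissible sign pattern on $\Gamma\setminus q_0$. The families with this pattern form a cube $\square\cong(0,\pi/2)^{V-1}$, with $r_q=\tan^2\theta_q$.

Let $\Sigma$ be the group of sign changes of the $2V$ edges, modulo the global sign. It acts generically freely on $\mathrm O(2)^{V-1}$.

A generic pair $(X,Y)\in X_\Gamma\times\mathbb M$ determines $(O_q)_{q\neq q_0}$ up to $\Sigma$, once $Y$ is sent to $\infty$. Conversely, a generic family determines the spinors up to $\mathrm{GL}_2$. It therefore determines the realization up to the stabilizer of $\infty$. So we have a rational map
$$\varphi:\mathrm O(2)^{V-1}\dashrightarrow(X_\Gamma\times\mathbb M)/G,$$
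which is birational to the quotient by $\Sigma$.

Let $X_1,\dots,X_4$ be the fixed vertices of $q_0$, scaled so that $(X_1,X_3)=(X_2,X_4)=1$. Take $E$ orthogonal to them with $(E,E)=-2$. The vector $\sum a_iX_i+\zeta E$ is null exactly when $\zeta^2=a_1a_3+a_2a_4$.

The points spacelike to the four vertices are those with all $a_i>0$. They form two mirror-image components, lying over the two sides of the quadrilateral. Choose the sign of $E$ so that $\zeta>0$ lies over $q_0$, and put
$$Y(\tau)=\tau X_1+(1-\tau)X_2+X_3+X_4+E.$$

The group $G$ is transitive on non-degenerate null quadrilaterals, with stabilizer a split torus $T\cong(\mathbb C^*)^2$. Likewise $G_0$ is transitive on positive ones, with stabilizer $\mathbb R_{>0}^2$. A generic point of $\mathbb M$ is $T$-equivalent to exactly one $Y(\tau)$. Thus $(X_\Gamma\times\mathbb M)/G$ is birational to $Z\times\mathbb A^1$. In the patch with $\infty=Y(\tau)$, the ratio $r_0$ of $q_0$ equals $\big((1-\tau)/\tau\big)^{\pm1}$.

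**Proposition 4.2.1.** *Outside subsets of lower dimension, $\varphi$ maps $\square$ bijectively onto $Z^+\times(0,1)$.*

*Proof.* For a point of $Z^+\times(0,1)$, Lemma 2.1.2(c) shows that $Y(\tau)$ is spacelike to all vertices. By Lemma 4.1.2, the point has an admissible family, so it comes from $\square$. Its preimage is unique, because $\Sigma$ preserves the absolute values of the entries.

Conversely, take a generic point of $\square$. It gives a real realization of $\Gamma$, and we must show that this realization or its mirror image is positive.

Let $\ell$ be a linear functional on $\mathbb R^2$ which vanishes on no spinor. Call a corner $(e,e')$ a *change* if $\kappa_{ee'}\ell(\lambda_e)\ell(\lambda_{e'})<0$. By (4), each of the $V-1$ faces of $\Gamma\setminus q_0$ has exactly one change. By admissibility, each of its $V-2$ interior vertices has an odd number of changes. Hence every interior vertex has exactly one.

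A corner is a change for a fraction $\alpha/\pi$ of the functionals $\ell$. So the angles $\alpha$ at an interior vertex sum to $\pi$. Their sum with the signs of the $W_q$ is an odd multiple of $\pi$, again by admissibility. Therefore the faces around an interior vertex all have the same orientation.

Every interior edge has an interior end, so all faces have the same orientation. After a reflection they are counterclockwise. The projection of the disc $\Gamma\setminus q_0$ to the plane is then an orientation-preserving local homeomorphism in the interior, and it is injective on the boundary. By a degree count it is an embedding. The diagonals of every face, including $q_0$, are spacelike, since their squares are squares of real brackets. Lemma 2.1.2(c) completes the proof. ∎

### 4.3 Proof of Theorem 4.0.1

*One face.* Let $\gamma\subset\mathrm O(2,\mathbb R)$ be the arc with sign pattern $\kappa$, parameterized by $c=\cos\theta$ and $s=\sin\theta$. In terms of the rational coordinate $v=\tan(\theta/2)\in(0,1)$,
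$$\Omega(\gamma)=d\log\frac v{1-v}=\frac{1+s+c}4\,d\log r$$
on the component containing $\gamma$. The form vanishes on the other component. A single formula covers both:
$$\Omega(\gamma)=\frac18\,d\log r\ \sum_{\mathcal S}\ \prod_{(e,e')\in\mathcal S}\kappa_{ee'}(O_q)_{ee'},\tag{5}$$
where $\mathcal S$ runs over the sets of corners which use each edge at most once.

To check (5), note that the empty set contributes $1$. On the component of $\gamma$, the singletons contribute $2s+2c$ and the two pairs contribute $c^2+s^2=1$. On the other component the singletons cancel and the pairs contribute $-1$.

*Summing over signs.* Multiply (5) over all $q\ne q_0$ and sum over $\Sigma$. The surviving terms are those in which every edge is used twice or not at all. These are the unions of disjoint directed cycles. Since $|\Sigma|=2^{2V-1}$, Lemma 4.1.1 gives
$$\sum_{\sigma\in\Sigma}\sigma^*\Omega(\square)=2^{2-V}J\bigwedge_{q\ne q_0}d\log r_q .$$
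The left side is $\varphi^*\Omega(\varphi_*\square)$. By Proposition 4.2.1,
$$\Omega(Z^+)\wedge d\log r_0=\pm2^{2-V}J\bigwedge_{q\ne q_0}d\log r_q,\tag{6}$$
where, for the moment, $Z^+$ carries the orientation coming from $\square$.

*Changing variables.* Let $P_q$ be the momentum conservation constraint of $q$. Appendix B.1 shows that
$$d\log r_q\;d^2\lambda_2\,d^2\lambda_4=\pm8W_q\,\frac{d^2\lambda_1\cdots d^2\lambda_4}{d^3P_q},\qquad\frac{d^3p}{d(p^2)}=\pm2\,d^2\lambda .\tag{7}$$
In other words, imposing $\lambda_{\rm out}=O_q\lambda_{\rm in}$ with measure $d\log r_q$ is the same as imposing $8W_q\,\delta^3(P_q)$.

Impose these equations for all $q\ne q_0$ on the form $\prod_ed^2\lambda_e$. Eliminating all outputs from the linear equations gives
$$J^{-2}\bigwedge_{q\ne q_0}d\log r_q\;d^4\lambda_{\rm even}.$$
Now compute the same form using the $P_q$. Passing to the positions of the vertices contributes $2^{-1}$ for each of the $2V-4$ interior edges, and leaves the measure of the boundary quadrilateral. Apply (7) to the latter, whose weight is $-W_{q_0}$. The result is
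$$\pm8^{V-2}\,2^{4-2V}\,W_{q_0}^{-1}\prod_{q\ne q_0}W_q\;\rho_Z\wedge d\log r_0\;d^4\lambda_{\rm even}.$$

Comparing these two expressions and using (6), the powers of $2$ cancel. This gives (2) up to sign. The form $J\bigwedge d\log r_q$ is positive on $\square$, and the coefficient of $\rho_Z$ in (2) is positive on $Z^+$. So the orientation from $\square$ agrees with that of $\rho_Z$ up to a global sign, and (2) holds as stated.

*Dividing by $G$.* We have $X_\Gamma/G=Z/T$ and $X_\Gamma^+/G_0=Z^+/\mathbb R_{>0}^2$. By Hilbert's Theorem 90, $Z$ is equivariantly birational to $(Z/T)\times T$ over $\mathbb R$. In this product, $Z^+$ is a sum of chains on $Z/T$ times quadrants of $T(\mathbb R)$. Each quadrant has canonical form $d\log a\wedge d\log b$, where $a,b$ are the coordinates on $T$. With the normalization of Appendix A,
$$\Omega_G(X_\Gamma^+)=\Omega(Z^+)\wedge\frac{\rho_4}{x_{13}^2x_{24}^2}.$$
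For the face $q_0$ we have $W_{q_0}^2=\langle13\rangle^6/(x_{13}^2x_{24}^2)$, and $J=D\langle13\rangle^2$ by Lemma 2.3.1. This gives (3). ∎

### 4.4 Two Diagrams

**Corollary 4.4.1.** *Let $\Gamma,\Gamma'$ be diagrams, let $V'$ be the number of faces of $\Gamma'$, and suppose that $G$ acts generically freely on $X_{\Gamma\cup\Gamma'}$. Orient $X_{\Gamma\cup\Gamma'}^+$ by $\rho_\Gamma\rho_{\Gamma'}/\rho_n$. Then*
$$\Omega_G(X_{\Gamma\cup\Gamma'}^+)=(-1)^{V'+k+1}\Big(J^3\prod_{q\in\Gamma}W_q\,\delta_O\Big)*\Big(J'^3\prod_{q\in\Gamma'}W_q\,\delta_{O'}\Big)\frac{\rho_\Gamma\rho_{\Gamma'}}{\rho_n}.$$
*The right side vanishes on pairs of regular realizations which do not lie on $X_{\Gamma\cup\Gamma'}$.*

*Proof.* If $X_{\Gamma\cup\Gamma'}$ is non-empty, it has positive points by Proposition 4.2.1. Put $\infty$ in a face on one side of the polygon, and apply Lemma 4.1.2 to the other side. This shows that neither $J$ nor $J'$ vanishes identically. Now use (3) and Lemma 2.3.1. Reversing the orientation of $\Gamma'$ contributes $(-1)^{V'}$. ∎

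We will apply the corollary after pushing forward to a base on which $G$ acts generically freely. A closed diagram which does not dominate the base contributes to neither side. One which dominates it satisfies the freeness assumption.

## 5 The Integrand

*Proof of Theorem 1.3.3.* Tilings exist by Proposition 3.1.1(c).

*Independence.* Suppose that $\sum m_\Gamma\pi_*X_\Gamma^+=0$. We show that $f=\sum m_\Gamma f_\Gamma$ vanishes. We may assume that $(n,L)\neq(4,0)$, since in that case there is only one diagram. Then $G$ acts generically freely on $\mathcal P_n\times\mathbb M^L$.

Let $R$ be a rhombus tiling of the regular $n$-gon with unit sides. Placing its black vertices at time $0$ and its white vertices at time $1$ gives a positive realization. Its dual graph parameterizes the top cell of the positive orthogonal Grassmannian [HWX, §2.4.1]. So its boundary matrices $O'$, with all choices of signs, are dense in $\mathrm O(k)$.

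By Lemma 2.1.2(c), a positive realization of $\Gamma\cup R$ is a positive realization of $\Gamma$ together with a mirrored one of $R$. Hence the chain $\sum m_\Gamma X^+_{\Gamma\cup R}$ pushes forward to zero on $X_R\times\mathbb M^L$. By Corollary 4.4.1, $f*\delta_{O'}=0$ for generic $O'$ with $O'\lambda_{\rm even}=\lambda_{\rm odd}$.

Fix generic $\lambda$, and let $U=\lambda^\perp/g\lambda$ with the non-degenerate form $g$. Each $\delta_O/\delta^6(Q)$ is the tensor cube of a decomposable vector in $\bigwedge^{k-2}U$, representing a maximal isotropic subspace. Up to sign, $*$ is the form induced by $g$. The span of all such cubes is stable under complex conjugation in an orthonormal basis of $U$, so $*$ is non-degenerate on it. The $\delta_{O'}$ span this space, and $f$ belongs to it. Therefore $f=0$.

*Trees.* For $L=0$, the Apollonius diagrams are dual to the trees of triangles of [OPT]. The BCFW formula expresses the tree amplitude as the sum of their on-shell functions [HW]. The relative signs are those for which the spurious pole shared by two adjacent terms cancels. Since flips connect the triangulations of a polygon, this determines the signs up to a global one. Appendix B.2 verifies the cancellation for our signs.

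*Four points.* Here $\delta_O$ is determined by the boundary spinors, and $A_4^{(0)}=-W_{q_0}\delta_O$, where $q_0$ is the outer face. By (2), the form $(f_\Gamma/A_4^{(0)})\,d^{3L}y$ is the canonical form of $\pi_*Z^+$. Sum over a tiling. ∎

## 6 Light-Like Limits

### 6.1 Poles

**Lemma 6.1.1.** *Let $N\ge6$. Let $\sigma$ be a $G_0$-invariant chain in $\mathbb E^N$ whose boundary lies in the hypersurfaces $(X_i,X_j)=0$, for $ij$ in a graph $H$. Then*
$$\Omega_G(\sigma)=\frac{P\,\prod_id^3X_i}{\prod_{ij\in H}(X_i,X_j)},$$
*where $P$ is a $G$-invariant polynomial of degree $\deg_H(i)-3$ in $X_i$. Along $\mathcal P_n\times\mathbb M^{N-n}$, and along the intersection of two of the hypersurfaces, the iterated residue is $\Omega_G$ of the iterated boundary.*

*Proof.* Let $\mathcal U$ be the set of configurations which span $\mathbb C^5$ and whose graph of non-null pairs is connected and not bipartite. Its complement has codimension at least $2$.

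Near a point of $\mathcal U$, choose a connected spanning subgraph of non-null pairs with a single cycle, of odd length. Scaling its pairings to $1$ determines the vectors $X_i$ up to a common sign. Their Gram matrix determines them up to $\mathrm O(5)=\pm G$, and the stabilizer is trivial. So $\mathcal U$ is covered by principal $G$-bundles over smooth varieties, and Proposition A.1 applies on their bases.

It follows that $\Omega_G(\sigma)$ has at most simple poles, along the given hypersurfaces only. Hence $P$ is a section of a line bundle on $\mathbb M^N$, and so it is a polynomial.

The generic points of the listed strata lie in $\mathcal U$, and the hypersurfaces are transversal there. For the polygon, transversality holds because $X_{i-1},X_i,X_{i+1}$ are linearly independent. Iterating Proposition A.1 gives the last claim. ∎

### 6.2 Proof of Theorem 1.3.1

Apply Lemma 6.1.1 to $\mathcal C_N$, with $H$ the complete graph. The numerator has even total degree, so it is $\mathrm O(5)$-invariant. By the first fundamental theorem of invariant theory it is a polynomial in the $x_{ij}^2$. A permutation multiplies the orientation of $\mathcal C_N$ and the form $\prod d^3X_i$ by the same sign, so $F_N$ is symmetric.

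Let $L=N-n$. By Lemma 6.1.1, the left side of (1) is $\frac14\Omega_G(\mathcal B)/\rho_{n,L}$. Here $\mathcal B$ consists of the null $n$-gons with $L$ further points and all other pairs spacelike, oriented by $\rho_{n,L}$.

Since $X_{i-1}$ and $X_{i+1}$ are spacelike, the time has a local extremum at every vertex of the polygon. So $\mathcal B$ has two parts, according to whether the odd or the even vertices are the minima. An element of $\mathrm{SO}(2,3)\setminus G_0$ exchanges them, preserves $\rho_{n,L}$, and acts trivially on the quotient. The two parts therefore contribute equally.

By Proposition 3.1.1(b), the first part is the disjoint union of the images of the sets $X^+_{\Gamma\cup\Gamma'}$, up to lower dimension. Here $S$ runs over the subsets of $[L]$, and $\Gamma$ and $\Gamma'$ are Apollonius diagrams marked by $[L]\setminus S$ and $S$, respectively.

The diagram $\Gamma'$ is mirrored, and it has $k-2+2|S|$ interior white vertices. Its $\varepsilon_w$ are negative, so the orientation $\rho_{n,L}$ differs from $\rho_\Gamma\rho_{\Gamma'}/\rho_n$ by $(-1)^k$. Also $V'=n-3+3|S|$. Pushing forward Corollary 4.4.1, the pair $(\Gamma,\Gamma')$ contributes
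$$(-1)^k(-1)^{V'+k+1}\,(f_\Gamma*f_{\Gamma'})\,\rho_{n,L}=(-1)^{|S|}\,(f_\Gamma*f_{\Gamma'})\,\rho_{n,L}.$$
Summing over $\Gamma$, $\Gamma'$ and $S$, and using Proposition 3.1.1(c), the left side of (1) equals
$$\frac14\cdot2\sum_{S\subset[L]}(-1)^{|S|}A_n^{(L-|S|)}(y_{[L]\setminus S})*A_n^{(|S|)}(y_S)=M_n^{(L)}.\qquad∎$$

Using Proposition 3.1.1(a) and (3) instead gives a formula for $F_N$ itself.

**Corollary 6.2.1.** *For even $N\ge6$,*
$$F_N=-\frac14\sum_{\Gamma}\ \sum_{(x_w)}\ D^3\,\frac{\prod_qW_q}{\prod_w\varepsilon_w}.$$
*Here $\Gamma$ runs over the closed Apollonius diagrams with black vertices $1,\dots,N$, or equivalently over the loopless triangulations of the oriented sphere on these vertices. The inner sum is over the realizations extending $x_1,\dots,x_N$. In particular, $F_N$ is defined over $\mathbb Q$.*

## 7 Bipartiteness

This section proves Theorem 1.3.2. We first split $\mathcal C_N$ using the causal order seen from $X_N$, and then remove the unwanted poles at $X_N$.

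### 7.1 The Causal Expansion

Put $h_i=(X_i,X_N)$. When all $h_i$ are positive, the first $N-1$ points lie in the Minkowski patch with $\infty=X_N$. Write $a\prec b$ if $x_b$ lies in the timelike future of $x_a$. For disjoint $A,B\subset[N-1]$, let $\sigma_{A,B}$ be the set where all $h_i>0$ and there are no $a\in A$, $b\in B$ with $a\prec b$.

**Lemma 7.1.1.** *As chains, $\mathcal C_N=\sum_{A,B}(-1)^{N-1-|A|-|B|}\sigma_{A,B}$. Moreover, $\Omega_G(\sigma_{A,B})=0$ unless $A,B$ are non-empty and partition $[N-1]$.*

*Proof.* Fix a generic configuration and a set $B$. The sum over $A$ vanishes if some $i\notin B$ precedes no element of $B$. So only the sets $B$ containing all maximal elements contribute, each with weight $(-1)^{N-1-|B|}$. These weights sum to $1$ if the order is trivial, and to $0$ otherwise.

The boundary of $\sigma_{A,B}$ lies in the hypersurfaces $h_i=0$ and $(X_a,X_b)=0$. In the excluded cases some vertex of this graph has degree $1$. The numerator in Lemma 6.1.1 then has negative degree, so it vanishes. ∎

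### 7.2 Removing the Poles at Infinity

Fix a partition $A\sqcup B=[N-1]$ into non-empty sets. Put $h_A=\prod_{a\in A}h_a$ and $h_B=\prod_{b\in B}h_b$, and write
$$\Omega_G(\sigma_{A,B})=\frac{P\,\prod_id^3X_i}{h_Ah_B\prod_{a\in A,\,b\in B}(X_a,X_b)}.$$

**Lemma 7.2.1.** *For all $a\in A$ and $b\in B$, the polynomial $P$ vanishes on $\{h_a=h_b=0\}$.*

*Proof.* A generic real point of this locus has four lifts $(\pm X_a,\pm X_b)$ to the boundary of the patch. They correspond to sending each of $x_a,x_b$ to future or past null infinity. The form $d^3X_a/dh_a$ is even in $X_a$, and likewise for $b$, so the four lifts carry the same orientation.

A point at future infinity precedes no finite point, and a point at past infinity follows none. The relation $a\prec b$ holds exactly when $a$ is at past infinity and $b$ is at future infinity.

Let $I_0$ be the indicator of the conditions among the finite points. Let $I_a$ be the indicator of the conditions between them and $a$, when $a$ is at past infinity. Define $I_b$ similarly, with $b$ at future infinity. The double boundaries of
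$$\sigma_{A,B},\qquad\sigma_{A\setminus a,B},\qquad\sigma_{A,B\setminus b},\qquad\sigma_{A\setminus a,B\setminus b}$$
then have the respective multiplicities
$$I_0(1+I_a+I_b),\qquad2I_0(1+I_b),\qquad2I_0(1+I_a),\qquad4I_0.$$
Their combination with coefficients $4,-2,-2,1$ is zero. By Lemma 7.1.1, the last three chains have zero canonical form. Lemma 6.1.1 now shows that the double residue of $\Omega_G(\sigma_{A,B})$ vanishes. ∎

*Proof of Theorem 1.3.2.* The coordinate ring of the product of $N$ null cones is a complete intersection, hence Cohen–Macaulay. The ideal $(h_A,h_B)$ has codimension $2$ and is generically reduced, so it is radical. By Lemma 7.2.1,
$$P=h_AP'+h_BP''.$$
Taking homogeneous components and averaging over $\mathrm O(5)$, we may assume that $P'$ and $P''$ are homogeneous polynomials in the $x_{ij}^2$.

The term with $P'$ has poles only between $A\cup\{N\}$ and $B$. The term with $P''$ has poles only between $A$ and $B\cup\{N\}$. Sum over the partitions using Lemma 7.1.1, and symmetrize. This expresses $F_N$ in terms of bipartite $f$-graphs. By Corollary 6.2.1, the coefficients can be chosen rational. ∎

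## Appendix A: Canonical Forms

Let $X$ be a real variety of pure dimension $d$. A *chain* is a linear combination of oriented $d$-dimensional semialgebraic subsets of $X(\mathbb R)$, modulo subdivision and sets of lower dimension. Choose a smooth dense Zariski open set $U$ which misses the boundary of a chain $\sigma$. Then $\sigma$ has a class in
$$H_d^{\rm BM}(U(\mathbb C))\cong H^d(U(\mathbb C))(d).$$

We use two facts from mixed Hodge theory [De, PS].

- Every mixed Hodge structure has a *Deligne splitting* $H_{\mathbb C}=\bigoplus I^{p,q}$, with $I^{p,q}\subset F^p$. It is preserved by morphisms and tensor products.
- $F^dH^d(U)$ is the space of $d$-forms on $U$ with logarithmic poles at infinity.

Define $\Omega(\sigma)$ to be the $I^{0,0}$-component of the class of $\sigma$. It is a logarithmic form. We fix the sign so that $\Omega(\mathbb R_{>0}^d)=\bigwedge d\log x_i$. For genus zero pairs this is the canonical form of [BD].

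**Proposition A.1.**

1. *$\Omega$ is linear and independent of $U$, hence birationally invariant.*
2. *$\Omega(\sigma\times\sigma')=\Omega(\sigma)\wedge\Omega(\sigma')$.*
3. *For a generically finite dominant map $\pi$, the form $\Omega(\pi_*\sigma)$ is the trace of $\Omega(\sigma)$.*
4. *Along a divisor $\{f=0\}$ in the smooth locus, $\Omega(\sigma)$ has at most a simple pole, and its residue is the canonical form of the boundary of $\sigma$ on that divisor. Here the boundary of $\{f>0\}$, oriented by $df\wedge\mu$, is oriented by $\mu$, and $\mathrm{Res}(d\log f\wedge\omega)=\omega$.*

*Proof.* Restriction to open sets, the Künneth map, finite étale pushforward and the boundary map are morphisms of mixed Hodge structures. Under Poincaré duality they become restriction, wedge product, trace and residue. For 2, note that all Hodge types of $H_d^{\rm BM}(U)$ have $p,q\le0$, so the $I^{0,0}$-component of a product is the product of the $I^{0,0}$-components. The signs are universal and are checked on orthants. ∎

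Now let $X\subset\mathbb M^m$ be a $G$-invariant variety on which $G$ acts generically freely. Let $\sigma$ be a $G_0$-invariant chain in $\mathbb E^m$ lying over $X(\mathbb R)$. Orient $G_0$ by a Haar form. Then $\sigma/G_0$ pushes forward to a chain $\bar\sigma$ on the birational quotient $X/G$. We set
$$\Omega_G(\sigma)=\Omega(\bar\sigma)\wedge\mathrm{Haar}.$$
The Haar form is normalized to be $\dfrac{\rho_4}{x_{13}^2x_{24}^2}\wedge d\log a\wedge d\log b$, where $G/T$ is the space of non-degenerate null quadrilaterals and $a,b$ scale $X_1,X_2$.

The form $\Omega_G$ inherits linearity and property 3 for equivariant maps. It inherits property 4 wherever the quotient map is a principal bundle.

## Appendix B: Calculations

### B.1 Proof of (7)

For $p=\lambda\lambda^{\mathsf T}$ with entries $a,b,c$, we have $d^3p/d(p^2)=\pm da\,db/a=\pm2\,d^2\lambda$.

Both sides of the other identity scale by $\det^2$ under $\mathrm{GL}_2$. So we may assume that the input spinors form the identity matrix. Write the output spinors as $O(\theta)(1+S)$, with $S$ symmetric. To first order $P=2S$, and
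$$d^2\lambda_1\,d^2\lambda_3=\pm2\,d\theta\,d^3S=\pm\tfrac14\,d\theta\,d^3P.$$
Since $d\log r=2\,d\theta/(sc)=\pm2W\,d\theta$, the identity follows.

### B.2 Cancellation of Spurious Poles

Let $b_1,\dots,b_4$ be the vertices of a quadrilateral in a triangulation, in counterclockwise order. The spurious pole occurs where they are null to a common point $y$, with $y-b_i=\lambda_i\lambda_i^{\mathsf T}$.

Near this divisor put $g_i=(y-b_i)^2$ and $\varepsilon_{ijl}=2\langle ij\rangle\langle jl\rangle\langle li\rangle$. To first order, the expression
$$\Delta=g_4\varepsilon_{123}-g_3\varepsilon_{124}+g_2\varepsilon_{134}-g_1\varepsilon_{234}$$
does not depend on the choice of $y$. It is a local equation of the divisor.

Consider the diagonal $b_1b_3$, and take $y$ to be the white vertex of the triangle $b_1b_2b_3$. To first order, the other white vertex is
$$y+\nu(\lambda_1\lambda_3^{\mathsf T}+\lambda_3\lambda_1^{\mathsf T}),\qquad\nu=\frac{g_4}{2\langle14\rangle\langle34\rangle}.$$
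The face $q$ between the two has spinors $\lambda_1,\ \lambda_3,\ \lambda_3+\nu\lambda_1,\ \lambda_1+\nu\lambda_3$. Hence
$$W_q\sim-\frac{\langle13\rangle}\nu=\frac{\varepsilon_{134}}{g_4},\qquad\frac{W_q}{\varepsilon_{123}\,\varepsilon_{134}}\sim\frac1\Delta .$$

The other diagonal is obtained by a cyclic shift, which negates $\Delta$. The matrix $O_q$ tends to a permutation matrix identifying the doubled edges. So $J$, $O$ and all remaining weights have the same limits for the two diagrams, and the poles cancel.

### B.3 Example

By Theorem 1.3.2, $F_6$ is a multiple of the $f$-graph $K_{3,3}$. We compute the coefficient from a symmetric hexagon.

Put the black vertices on a circle of radius $R$ at time $0$. Put the white ones, interleaved, on a circle of radius $r$ at time $\ell=\sqrt{R^2-Rr+r^2}$. The interior white vertex has two positions, on the axis at times $\pm R$. For each of the three faces $W_+W_-=(R-r)^3/r$, and
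$$\varepsilon_+\varepsilon_-=-108R^6,\qquad J_+J_-=\frac{9R\ell^2}{(R-r)^3},\qquad D(O_+O_-^{\mathsf T})=\frac2{9\ell^2}.$$
A solution pairs to zero with itself. Since $x_{14}^2=x_{25}^2=x_{36}^2=3Rr$, we get
$$M_6^{(0)}=-\frac{(W_+W_-)^3(J_+J_-)^3D^3}{\varepsilon_+\varepsilon_-}=\frac2{x_{14}^2x_{25}^2x_{36}^2}.$$
Thus $F_6=2K_{3,3}$, in agreement with [HSTZ].

## References

[BD] F. Brown, C. Dupont, *Positive geometries and canonical forms via mixed Hodge theory*, arXiv:2501.03202.

[Ch] D. Chelkak, *Ising model and s-embeddings of planar graphs*, arXiv:2006.14559.

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[DH] G. Dian, P. Heslop, *Amplituhedron-like geometries*, arXiv:2106.09372.

[EHKS] B. Eden, P. Heslop, G. Korchemsky, E. Sokatchev, *Hidden symmetry of four-point correlation functions and amplitudes in N=4 SYM*, arXiv:1108.3557.

[EHM] B. Eden, P. Heslop, L. Mason, *The correlahedron*, arXiv:1701.00453.

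[FGŁS] L. Ferro, R. Glew, T. Łukowski, J. Stalknecht, *The geometry of BCFW for ABJM loop integrands*, arXiv:2510.25733.

[Ga1] P. Galashin, *Amplituhedra and origami*, arXiv:2410.09574.

[Ga2] P. Galashin, *Amplituhedra and origami, II: loop level*, arXiv:2606.03439.

[GGT] S. Gortler, C. Gotsman, D. Thurston, *Discrete one-forms on meshes and applications to 3D mesh parameterization*, Comput. Aided Geom. Design 23 (2006).

[HHK] S. He, Y.-t. Huang, C.-K. Kuo, *The ABJM amplituhedron*, arXiv:2306.00951.

[HKLZ] S. He, C.-K. Kuo, Z. Li, Y.-Q. Zhang, *All-loop four-point Aharony–Bergman–Jafferis–Maldacena amplitudes from dimensional reduction of the amplituhedron*, arXiv:2204.08297.

[HKWZ] Y.-t. Huang, R. Kojima, C. Wen, S.-Q. Zhang, *The orthogonal momentum amplituhedron and ABJM amplitudes*, arXiv:2111.03037.

[HKZ] S. He, C.-K. Kuo, Y.-Q. Zhang, *The momentum amplituhedron of SYM and ABJM from twistor-string maps*, arXiv:2111.02576.

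[HSTZ] S. He, C. Shi, Y. Tang, Y.-Q. Zhang, *A hidden permutation symmetry of squared amplitudes in ABJM theory*, arXiv:2508.03813.

[HW] Y.-t. Huang, C. Wen, *ABJM amplitudes and the positive orthogonal Grassmannian*, arXiv:1309.3252.

[HWX] Y.-t. Huang, C. Wen, D. Xie, *The positive orthogonal Grassmannian and loop amplitudes of ABJM*, arXiv:1402.1479.

[HZ] S. He, Y.-Q. Zhang, *Loops and legs: ABJM amplitudes from f-graphs*, arXiv:2601.21980.

[KLRR] R. Kenyon, W. Y. Lam, S. Ramassamy, M. Russkikh, *Dimers and circle patterns*, arXiv:1810.05616.

[ŁS] T. Łukowski, J. Stalknecht, *Momentum amplituhedron for N=6 Chern–Simons-matter theory: scattering amplitudes from configurations of points in Minkowski space*, Phys. Rev. Lett. 131 (2023).

[OPT] M. Oren Perlstein, R. J. Tessler, *The BCFW tiling of the ABJM amplituhedron*, arXiv preprint, 2025.

[PS] C. Peters, J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.
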